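\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\title{\textsf{A Short Proof of the Uniform Spectral Gap for the
Semi-relativistic Pauli-Fierz Hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\Core}{\mathcal{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\mph}{m_{\mathrm{ph}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\maketitle

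\begin{abstract}
Miyao and Spohn proved that, for massive photons, weak coupling and
maximal particle velocity $\gamma<1$, the semi-relativistic Pauli-Fierz
Hamiltonian at total momentum $P$ has a doubly degenerate ground state
and a spectral gap which is uniform in $P$. We derive this theorem, with
an improved constant, from one elementary estimate: the interaction is
bounded relative to the field energy, uniformly in $P$.
\end{abstract}

\section{Introduction and Main Results}

Take a particle of mass $M>0$ and spin $\frac12$, with relativistic
kinetic energy, and couple it minimally, with strength $e\ge0$, to the
quantized radiation field. At total momentum $P\in\R^3$ the system is
described by
\begin{equation}\label{Ham}
H(P)=\gamma\sqrt{\big(\sigma\cdot(P-\Pf+eA)\big)^2+M^2}+\Hf ,
\qquad 0<\gamma\le1 ,
\end{equation}
on $\C^2\otimes\Fock$. Here $\sigma$ is the triple of Pauli matrices and
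$\Fock$ is the symmetric Fock space over $L^2(\R^3\times\{1,2\})$, with
vacuum $\Omega$. The photons have momentum and energy
\[
\Pf=\dG(k),\qquad \Hf=\dG(\omega),\qquad
\omega(k)=\sqrt{k^2+\mph^2},\qquad \mph\ge0 .
\]
The vector potential at the origin has the components
\[
A_i=a(F_i)+a(F_i)^*,\qquad
F_i(k,\lambda)=\frac{1_{\{|k|\le\Lambda\}}\,\varepsilon_i(k,\lambda)}
{\sqrt{2(2\pi)^3\omega(k)}},\qquad i=1,2,3,
\]
with real, measurable polarization vectors $\varepsilon(k,\lambda)$ and
an ultraviolet cutoff $\Lambda<\infty$. The square root in (\ref{Ham})
is defined in section \ref{Def}. We write $H_0(P)$ for $H(P)$ at $e=0$
and set
\[
E(P)=\inf\spec(H(P)),\qquad \Sigma(P)=\inf\mathrm{ess.spec}(H(P)),
\qquad K=1+\Hf/M .
\]

The spectral theory of (\ref{Ham}) was begun by Miyao and Spohn
\cite{MS}. Our approach to it rests on the following bound, proved in
section \ref{SA}.

\begin{Prop}\label{Bound}
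For all $0<\gamma\le1$, $\mph\ge0$, $e\ge0$ and $P\in\R^3$, the operator
$H(P)$ is self-adjoint on $\dom(\Hf)$. On this domain
\begin{equation}\label{RelBound}
\big\|\big(H(P)-H_0(P)\big)\psi\big\|\le17\,eb\,\|K^{3/4}\psi\| ,
\end{equation}
where $b=2\sum_{i}\|(1+M/\omega)^{1/2}F_i\|$.
\end{Prop}

\begin{rem}
{\rm
Self-adjointness is known, for small $e$ from \cite{MS} and for all $e$
from K\"onenberg and Matte \cite{KM}; see \cite{HH} for the spinless
model. The point of (\ref{RelBound}) is that $P$ is absent from its
right hand side. The relative bound in \cite{MS} involves $H_0(P)$, and
the one in \cite[section 2]{KM} involves a fractional power of the
kinetic energy. Both grow with $|P|$. $\diamondsuit$
}
\end{rem}

Following work of Fr\"ohlich on the Nelson model, Miyao and Spohn first
identify the threshold $\Sigma(P)$.

\begin{Thm}\label{Threshold}
With the parameters as in Proposition \ref{Bound},
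\[
\Sigma(P)=\inf_{k\in\R^3}\big(E(P-k)+\omega(k)\big).
\]
\end{Thm}

They use this formula for part (i) of their main theorem. We do not need
it. Since it is of interest by itself, a short proof, valid for all $e$,
is included as Appendix \ref{Ess}.

The main theorem of \cite{MS} says that $E(P)$ is isolated from the rest
of the spectrum by a gap which does not close as $|P|\to\infty$, as is
required in adiabatic perturbation theory. The proof there encloses
$H(P)$ between two explicit operators. It uses rotation covariance, the
operator monotonicity of the square root, and a comparison with the
spinless model. That comparison in turn depends on estimates for the
growth of $\Hf$ under the interacting Dirac evolution. We know of no
other proof for the model with spin. Sasaki \cite{Sasaki} obtained a
uniform lower bound on $E(P-k)+\omega(k)-E(P)$, again by operator
monotonicity, but without spin and for $\omega(k)=|k|+\mph$. The gap
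estimates of \cite{KM} concern $\gamma=1$ with an infrared cutoff, and
$P$ in a bounded set.

With (\ref{RelBound}) at hand, none of these tools is needed. The free
operator has a uniform gap, the interaction is uniformly small, and the
variational principle applies. From \cite{MS} we keep only the short
time reversal argument, which is credited there to M.~Loss; see also
\cite{LMS}. The outcome is the following form of the theorem.

\begin{Thm}\label{Gap}
Let $0<\gamma<1$ and $\mph>0$, and put $g=\sqrt{1-\gamma^2}\,\mph$.
There is a constant $C$, depending only on $\gamma,\mph,M,\Lambda$, such
that for $0\le e<e_*:=g/C$ and every $P\in\R^3$:
\begin{itemize}
\item[{\rm (i)}] $\Sigma(P)-E(P)\ge g-Ce>0$, and $E(P)$ is an eigenvalue;
\item[{\rm (ii)}]
$\inf\big(\spec(H(P))\setminus\{E(P)\}\big)-E(P)\ge g-Ce$;
\item[{\rm (iii)}] the multiplicity of $E(P)$ is exactly two.
\end{itemize}
\end{Thm}

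\begin{rem}
{\rm
In \cite{MS} the lower bounds in (i) and (ii) are
$(1-\gamma)\mph-ec_1-\mathcal{O}(e^2)$ and
$(1-ec_2-\gamma)\mph-ec_3-\mathcal{O}(e^2)$. Since $g>(1-\gamma)\mph$,
Theorem \ref{Gap} contains both, with $c_1=c_3=C$ and without the
remaining error terms. The value $g$ is optimal. Indeed, for $e=0$, one
photon of momentum $\gamma\mph(1-\gamma^2)^{-1/2}P/|P|$ has an
excitation energy which tends to $g$ as $|P|\to\infty$. $\diamondsuit$
}
\end{rem}

\section{Self-adjointness}\label{SA}

\subsection{Definition of the Hamiltonian}\label{Def}

We fix $P$ and mostly omit it from the notation. Let $\Core_n$ be the
spectral subspace of $\Hf$ in $\C^2\otimes\Fock$ for the interval
$[0,n]$, and let $\Core=\bigcup_n\Core_n$. This is a core of $K$. Put
\[
S_0=\sigma\cdot(P-\Pf),\qquad V=e\,\sigma\cdot A .
\]
Both operators map $\Core$ into itself, and the standard bound
(\ref{Field}) gives
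\begin{equation}\label{V}
\|V\psi\|\le eb\,\|K^{1/2}\psi\| .
\end{equation}
Since $|\Pf|\le\Hf$, the sum $S_0+V$ is $K$-bounded. The commutator
\begin{equation}\label{Comm}
[\Hf,S_0+V]=e\,\sigma\cdot\big(a(\omega F)^*-a(\omega F)\big)
\end{equation}
is $K^{1/2}$-bounded, again by (\ref{Field}). By Nelson's theorem
(Appendix \ref{Tools}), the closure $S$ of $S_0+V$ on $\Core$ is
self-adjoint, and $\dom(S)\supseteq\dom(K)$. We define
\[
h=\sqrt{S^2+M^2},\qquad H(P)=\gamma h+\Hf\quad\mbox{on }\dom(\Hf).
\]
This is the operator of \cite{MS}, whose Dirac operator has the absolute
value $h\oplus h$.

The free kinetic energy $h_0=\sqrt{(P-\Pf)^2+M^2}$ is multiplication by
a scalar function of the photon momenta, and so is $K$. On the vacuum,
$h_0$ takes the value
\[
\nu=\sqrt{P^2+M^2}.
\]
By the triangle inequality,
\begin{equation}\label{Triangle}
|h_0-\nu|\le|\Pf|\le\Hf .
\end{equation}
Since $h_0\ge M$ and $\nu\ge M$, this implies
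\begin{equation}\label{Ratio}
h_0\le K\nu,\qquad \nu\le Kh_0 .
\end{equation}

\subsection{Comparison of the square roots}

The operator absolute value is not Lipschitz continuous; in general one
loses a logarithm of the energy range \cite{Kato}. The idea behind the
next lemma is that, by (\ref{Ratio}), $h_0$ stays within a factor $K$ of
the single energy $\nu$. The loss can therefore be paid for by a small
power of $K$, however large $\nu$ is.

\begin{lemm}\label{Key}
For $\psi\in\Core$ one has $\|(h-h_0)\psi\|\le17\,eb\,\|K^{3/4}\psi\|$.
\end{lemm}
{\it Proof.} Introduce the unitary operators
\[
U=(S-\im M)h^{-1},\qquad U_0=(S_0-\im M)h_0^{-1},
\]
and let $X=U-U_0$. Note that $U_0$ commutes with $h_0$ and $K$. From
$h=U(S+\im M)$ and $h_0=U_0(S_0+\im M)$ we get, on $\Core$,
\begin{equation}\label{Split}
h-h_0=UV+X(S_0+\im M).
\end{equation}
Using in addition $hU=S-\im M$ and $U_0h_0=S_0-\im M$, we find on $\Core$
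\[
hX+Xh_0=V-(h U_0-Uh_0)=V-UVU_0 .
\]
Let $\phi\in\Core_n$. The operators $h_0$ and $U_0$ preserve $\Core_n$,
and all terms of the last identity are bounded on $\Core_n$. We may
therefore differentiate $\ex^{-th}X\ex^{-th_0}\phi$, which tends to zero
as $t\to\infty$, and integrate back:
\begin{equation}\label{Heinz}
X\phi=\int_0^\infty\dd t\;\ex^{-th}\,(V-UVU_0)\,\ex^{-th_0}\phi .
\end{equation}
Take $\phi=(S_0+\im M)\psi=U_0^*h_0\psi$. Then (\ref{V}), (\ref{Split})
and $\|\ex^{-th}\|\le1$ yield
\begin{equation}\label{FreeOnly}
\|(h-h_0)\psi\|\le eb\,\|K^{1/2}\psi\|
+2eb\int_0^\infty\dd t\;\|K^{1/2}h_0\ex^{-th_0}\psi\| .
\end{equation}

Only scalar multiplication operators are left. For $u>0$ put
$\rho(u)=\min\{u,1/u\}$, so that $u\ex^{-u}\le\rho(u)\le\rho(u)^{1/4}$.
By (\ref{Ratio}), $\rho(th_0)\le K\rho(t\nu)$. Hence
\[
h_0\ex^{-th_0}\le K^{1/4}\,\frac{\rho(t\nu)^{1/4}}{t},
\qquad\mbox{and}\qquad
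\int_0^\infty\dd t\;\frac{\rho(t\nu)^{1/4}}{t}=8
\]
for every $\nu>0$. Insert this in (\ref{FreeOnly}) and use $K\ge1$.
$\Box$

\begin{rem}
{\rm
Formula (\ref{Heinz}) is Heinz's solution of the Sylvester equation
\cite{Heinz}. Comparing unitary polar factors through such an equation
is a known device of matrix analysis \cite[Chapter VII]{Bhatia}.
Differences of sign functions of Dirac operators, the analogue of $X$,
were estimated for this model by resolvent integrals in \cite{KMS,KM}.
$\diamondsuit$
}
\end{rem}

\subsection{Proof of Proposition \ref{Bound}}

Both $h$ and $h_0$ are $K$-bounded, so Lemma \ref{Key} extends to
$\dom(K)=\dom(\Hf)$ and gives (\ref{RelBound}). The multiplication
operator $H_0(P)=\gamma h_0+\Hf$ lies between $\Hf$ and $\nu+2\Hf$.
It is therefore self-adjoint on $\dom(\Hf)$, and $K^{3/4}$ is
$H_0(P)$-bounded with relative bound zero. The Kato-Rellich theorem
completes the proof. $\Box$

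\section{Degenerate eigenvalues}

For completeness we recall the Kramers argument of \cite{MS,LMS}.

\begin{Prop}\label{Kramers}
No eigenvalue of $H(P)$ is simple.
\end{Prop}
{\it Proof.} Let $J$ be complex conjugation of the wave functions in the
momentum representation, and let $\vartheta=\sigma_2J$. Then $\vartheta$
is antiunitary, $\vartheta^2=-1$ and
$\vartheta\sigma_i=-\sigma_i\vartheta$. It preserves $\Core$ and
commutes with $\Hf$, $\Pf$ and, as $F$ is real, with $A$. Thus
$\vartheta S\vartheta^{-1}=-S$. Since $h$ is a real even function of
$S$, the operator $\vartheta$ commutes with $H(P)$. If $\psi$ is an
eigenvector, then $\vartheta\psi$ is an eigenvector for the same
eigenvalue. The two are orthogonal, because
$\la\psi,\vartheta\psi\ra=\la\vartheta^2\psi,\vartheta\psi\ra
=-\la\psi,\vartheta\psi\ra$. $\Box$

\section{Energy inequalities}

From here to the end of section \ref{Final} let $\gamma<1$ and $\mph>0$.
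Denote by $P_\Omega$ the projection onto the two-dimensional space
$\C^2\otimes\Omega$, and set
\[
c=18\,b,\qquad \eta=\frac{ce}{(1-\gamma)M}.
\]

\begin{Prop}\label{Energy}
If $\eta\le1$, then for all $P\in\R^3$
\[
E(P)\le\gamma\nu+ce,\qquad
H(P)\ge\gamma\nu-ce+(1-\eta)\,g\,(1-P_\Omega).
\]
\end{Prop}
{\it Proof.} Let $Z=H(P)-H_0(P)$. We first note that
\begin{equation}\label{Form}
\pm Z\le ceK .
\end{equation}
Indeed, if $e>0$, then (\ref{RelBound}) gives
$\|Z(ceK+s)^{-1}\|\le17/18$ for all $s\ge0$. So the operators $ceK\pm Z$
are self-adjoint and have no spectrum in $(-\infty,0]$. Evaluating
(\ref{Form}) in a unit vector of $\C^2\otimes\Omega$ gives the upper
bound on $E(P)$.

Next let $T=H_0(P)-\gamma\nu$. By (\ref{Triangle}),
$T\ge\Hf-\gamma|\Pf|\ge\dG(\omega-\gamma|k|)$. We have
$\omega-\gamma|k|\ge(1-\gamma)\omega$, and also $\omega-\gamma|k|\ge g$
by the Schwarz inequality in $\R^2$. Hence
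\[
T\ge(1-\gamma)\Hf,\qquad T\ge g\,(1-P_\Omega).
\]
The first of these inequalities and (\ref{Form}) give
\[
H(P)\ge\gamma\nu+T-ce-ce\Hf/M\ge\gamma\nu-ce+(1-\eta)T ,
\]
and the second one finishes the proof. $\Box$

\section{Proof of Theorem \ref{Gap}}\label{Final}

Choose
\[
C=2c+\frac{cg}{(1-\gamma)M},\qquad\mbox{so that}\quad Ce=2ce+\eta g .
\]
If $e<g/C$, then $\eta<1$. Put $\tau=\gamma\nu-ce+(1-\eta)g$. By
Proposition \ref{Energy},
\[
\tau-E(P)\ge g-Ce>0,
\]
and $\la\psi,H(P)\psi\ra\ge\tau\|\psi\|^2$ for all $\psi\in\dom(\Hf)$
with $P_\Omega\psi=0$. Thus $P_\Omega$ is injective on the spectral
subspace of $H(P)$ for $(-\infty,\tau)$, and this subspace has dimension
at most two. Since $E(P)<\tau$, it follows that $E(P)$ is an eigenvalue.
By Proposition \ref{Kramers} its eigenspace fills the whole subspace.
Therefore $E(P)$ has multiplicity two, and the rest of the spectrum lies
in $[\tau,\infty)$. This proves (i), (ii) and (iii). $\Box$

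\appendix

\section{Standard tools}\label{Tools}

Three textbook facts were used above.

(a) The annihilation and creation operators satisfy
\[
\|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|\Hf^{1/2}\psi\|,\qquad
\|a(f)^*\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2 .
\]
Consequently
\begin{equation}\label{Field}
\|a(f)\psi\|\le\|a(f)^*\psi\|
\le\|(1+M/\omega)^{1/2}f\|\,\|K^{1/2}\psi\| .
\end{equation}

(b) Nelson's commutator theorem \cite[Theorem X.37]{RS}. Let $K\ge1$ be
self-adjoint and let $S$ be symmetric on a core of $K$. Suppose that on
this core $\|S\psi\|\le\mathrm{const}\,\|K\psi\|$ and
$|\mathrm{Im}\la S\psi,K\psi\ra|\le\mathrm{const}\,\|K^{1/2}\psi\|^2$.
Then the closure of $S$ is self-adjoint, and every core of $K$ is a core
for it.

(c) The Kato-Rellich theorem \cite[Theorem X.12]{RS}. If $T$ is
self-adjoint and $Z$ is symmetric and $T$-bounded with relative bound
less than one, then $T+Z$ is self-adjoint on $\dom(T)$.

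\section{The bottom of the essential spectrum}\label{Ess}

This appendix proves Theorem \ref{Threshold} and plays no role in the
proof of Theorem \ref{Gap}. In place of the Fock space localization and
the Weyl sequences of \cite{MS}, we discretize the photon momenta. That
method goes back to \cite{GJ,Froehlich} and was applied to the
semi-relativistic atom in \cite{KMS}. The conjugation in Step 2 is taken
from \cite{MatteSt}.

For $0<\delta\le\frac12$, divide $\R^3\setminus\{0\}$ into countably
many cubes $Q_j$ with centers $k_j$, such that
$|k-k_j|\le\delta\omega(k)$ on $Q_j$. If $\mph>0$, take the cubes of a
fine lattice. Put $q(k)=k_j$ on $Q_j$. Let $H_\delta(P)$ be (\ref{Ham})
with $\Pf$, $\Hf$ replaced by $\dG(q)$, $\dG(\omega\circ q)$ and with
$A$ unchanged. Define $S_\delta(P)$, $E_\delta(P)$ and
$\Sigma_\delta(P)$ accordingly.

Since $|q|\le\omega\circ q$ and $|\omega\circ q-\omega|\le\delta\omega$,
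section \ref{SA} applies to $H_\delta(P)$, with constants independent of
$\delta$. From (\ref{RelBound}) and $\|\Hf\psi\|\le\|H_0(P)\psi\|$, and
from their discretized versions, we obtain
\begin{equation}\label{Apriori}
\|K(H(P)+1)^{-1}\|+\|K(H_\delta(P)+1)^{-1}\|\le\mathrm{const}.
\end{equation}

{\bf Step 1.} We claim that
\begin{equation}\label{Discrete}
\Sigma_\delta(P)\le\inf_j\big(E_\delta(P-k_j)+\omega(k_j)\big),
\quad\mbox{with equality if }\mph>0 .
\end{equation}
Let $\fd_j$ be the span of $1_{Q_j}F_1$, $1_{Q_j}F_2$, $1_{Q_j}F_3$, and
let $\fd=\bigoplus_j\fd_j$. In the factorization
$\Fock=\Fock(\fd)\otimes\Fock(\fd^\perp)$, the operator $A$ acts on the
first factor. Decompose the second factor according to the numbers $n_j$
of photons in the infinite-dimensional spaces
$L^2(Q_j\times\{1,2\})\ominus\fd_j$. On the sector $n=(n_j)$, the
Hamiltonian $H_\delta(P)$ acts as
\[
\Big(H^{\fd}\big(P-{\textstyle\sum_j}n_jk_j\big)
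+{\textstyle\sum_j}n_j\omega(k_j)\Big)\otimes1 ,
\]
where $H^{\fd}(P)$ is its restriction to the sector $n=0$.

For $n\ne0$ the identity acts on an infinite-dimensional space, so the
spectrum of that sector is essential. The sectors with $n_j\ge1$
together have the spectrum of $H_\delta(P-k_j)+\omega(k_j)$. Hence the
right hand side of (\ref{Discrete}) is the bottom of the spectrum on the
sectors $n\neq0$, and the inequality follows. If $\mph>0$, then
$\dim\fd<\infty$. In that case $\dG(\omega\circ q)$ has compact
resolvent on $\C^2\otimes\Fock(\fd)$, and so does $H^{\fd}(P)$, which
has the same domain. This gives equality.

{\bf Step 2.} Let $P,P'$ vary in a bounded set and put
$\kappa=\delta+|P-P'|$. We claim that
\begin{equation}\label{Norm}
\|(H_\delta(P')+1)^{-1}-(H(P)+1)^{-1}\|\le\mathrm{const}\;\kappa .
\end{equation}
Write $S'=S_\delta(P')$, $h'=\sqrt{S'^2+M^2}$ and $W=\Hf+w$. By
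(\ref{Comm}) we can fix $w\ge1$ so large that the operator
$B=[W,S]W^{-1}=[W,S']W^{-1}$ has norm at most $M/2$. The identity
$SW^{-1}=W^{-1}(S+B)$ extends from $\Core$ to $\dom(S)$. For real $r$
with $|r|\ge M$ it gives
\[
W(S+\im r)^{-1}W^{-1}=(S+B+\im r)^{-1},
\]
which has norm at most $2/|r|$. Taking $r=\pm\sqrt{M^2+y^2}$, we see
that $R_y=(h^2+y^2)^{-1}$ satisfies
$\|WR_yW^{-1}\|\le4/(M^2+y^2)$. The same holds for
$R_y'=(h'^2+y^2)^{-1}$.

Now use $x=\frac2\pi\int_0^\infty\dd y\,\big(1-y^2(x^2+y^2)^{-1}\big)$
for $x>0$. For $\phi,\psi\in\dom(W)$ it gives
\[
\la\phi,(h'-h)\psi\ra=\frac2\pi\int_0^\infty\dd y\;y^2
\Big(\la S'R_y'\phi,S'R_y\psi\ra-\la SR_y'\phi,SR_y\psi\ra\Big).
\]
The operators $SW^{-1}$ and $S'W^{-1}$ are uniformly bounded, and their
difference has norm at most $\mathrm{const}\;\kappa$. As
$y^2(M^2+y^2)^{-2}$ is integrable, we conclude that
\[
|\la\phi,(h'-h)\psi\ra|\le\mathrm{const}\;\kappa\,\|W\phi\|\,\|W\psi\| .
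\]
The difference $\dG(\omega\circ q)-\Hf$ obeys the same bound. The
resolvent identity and (\ref{Apriori}) now yield (\ref{Norm}).

{\bf Step 3.} The numbers $(E(P)+1)^{-1}$ and $(\Sigma(P)+1)^{-1}$ are
the norm and the essential norm of $(H(P)+1)^{-1}$. Thus (\ref{Norm})
shows that $E$ is continuous and that, as $\delta\to0$,
\[
\Sigma_\delta(P)\to\Sigma(P),\qquad E_\delta(P-q(k))\to E(P-k),
\]
the latter uniformly for $k\ne0$ in bounded sets. Since $E_\delta\ge0$
and $\omega(k)\ge|k|$, only $k_j$ in a fixed bounded set matter for the
infimum in (\ref{Discrete}). Passing to the limit there, we obtain
\[
\Sigma(P)\le\inf_{k\in\R^3}\big(E(P-k)+\omega(k)\big),
\]
with equality if $\mph>0$. If $\mph=0$, the choice $k=0$ shows that the
right hand side is at most $E(P)\le\Sigma(P)$, so equality holds in this
case too. $\Box$

\end{document}
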